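\documentclass[prd,amsmath,amssymb,10pt]{revtex4}
\usepackage{bm}

\begin{document}

\title{Hidden bottomonium decays of the $X_b$ from the $Z_b$ data:\\ the $\Upsilon(1S)\omega$ width and the dominance of $\chi_{bJ}(1P)\eta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this work, we calculate hidden bottomonium decays of the $X_b$, treated as an isoscalar $B\bar B^*$ molecule with $J^{PC}=1^{++}$. At leading order in the inverse bottom meson mass, the meson loops for $X_b\to\Upsilon(1S)\omega$ and $X_b\to\chi_{bJ}(1P)\eta$ contain the same radial integrals as those for the measured decays $Z_b^{(\prime)}\to\Upsilon(1S)\pi$ and $h_b(1P)\pi$. The bottomonium couplings and the normalization of the form factor can therefore be eliminated. For binding energies of $1$--$25$ MeV and the usual dipole form factor, we obtain $\Gamma(X_b\to\Upsilon(1S)\omega)\simeq4$--$19$ keV. This width changes by less than $15\%$ over the cutoff interval in which the earlier prediction changes by a factor of four. We also derive a sharp upper bound on it, valid in the loop model whenever the two-meson component of the $\Upsilon(1S)$ has no node. Contrary to the earlier expectation, $\Upsilon(1S)\omega$ is not the leading mode. The isospin conserving decays $X_b\to\chi_{bJ}(1P)\eta$ have a summed width of $0.15$--$0.32$ MeV, which is $16$--$40$ times larger and about $80\%$ of the sum of the calculated widths. The overall normalization from the $Z_b$ data is uncertain by about $45\%$. We suggest adding $\chi_{b1,2}(1P)\eta$ to the searches for the $X_b$.
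\end{abstract}


\maketitle

\section{Introduction}
\label{sec:introduction}

The discovery of the $X(3872)$~\cite{Choi} at the $D^0\bar D^{*0}$ threshold raised the question of whether a similar $1^{++}$ state, the $X_b$~\cite{Hou}, lies near the $B\bar B^*$ threshold. Molecular calculations give it a binding energy of a few tens of MeV~\cite{Tornqvist,GuoHQS}, and Born--Oppenheimer effective theory gives a few MeV~\cite{BOEFT}. A recent analysis~\cite{Zhang} identifies it with the observed $\chi_{b1}(3P)$, a possibility raised in Ref.~\cite{Karliner}. Searches in $\Upsilon(1S)\pi^+\pi^-$~\cite{LHC} and $\Upsilon(1S)\omega$~\cite{BelleXb} have found no signal; see Ref.~\cite{Review} for a review. To choose a search channel, or to interpret a null result, one needs the partial widths.

Li and Zhou~\cite{LiZhou} calculated $X_b\to\Upsilon(1S)\omega$ from intermediate meson loops and expected it to be the main hidden bottomonium mode. They found $4$--$80$ keV and, assuming a total width of the order of an MeV, a branching fraction of order $10^{-2}$. The same mechanism gives about $1$ keV for $\Upsilon(nS)\gamma$~\cite{LiWang} and up to $60$ keV for $\chi_{bJ}\pi\pi$~\cite{Jia}. The size of the $\Upsilon(1S)\omega$ width in Ref.~\cite{LiZhou} is set by two unmeasured inputs, a vector dominance estimate of the $\Upsilon B\bar B$ coupling and a cutoff parameter $\alpha$. The width grows fourfold between $\alpha=2$ and $3$, and it vanishes as $\alpha\to0$.

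Here we replace these inputs by data on the $Z_b\equiv Z_b(10610)$ and $Z_b'\equiv Z_b(10650)$~\cite{BelleZb,BelleBr}, which decay to bottomonia through the same vertices. This removes most of the cutoff dependence and leads to bounds that do not refer to a particular form factor. It also fixes the widths of $X_b\to\chi_{bJ}(1P)\eta$. These channels conserve isospin and heavy quark spin, and their thresholds, $10407$--$10460$ MeV, lie below all the masses mentioned above. To our knowledge their widths have not been predicted, and they are absent from the search strategies of Refs.~\cite{Karliner,LiZhou,Jia}. They turn out to be the largest of the calculated modes.

Several ingredients are taken from earlier work. The spin structure of the molecules, and symmetry relations among their decays, were given in Refs.~\cite{Voloshin,Bondar,Spin}. Meson loops for the $Z_b$ decays were studied in Refs.~\cite{ZbLoops}. The factorization of a molecular width into short- and long-distance parts is due to Braaten and Kusunoki~\cite{Braaten}. The relative weights of the three $\chi_J$ states are known from $X(3872)\to\chi_{cJ}\pi^0$~\cite{Dubynskiy}. What we add are the relations between the $X_b$ widths and the measured $Z_b$ fractions, the bounds, and the resulting decay pattern.

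Section~\ref{sec:formula} derives the amplitudes, the relations and the bounds. Section~\ref{sec:results} contains the numerical results and their uncertainties, and Sec.~\ref{sec:summary} is a summary. The integrals are evaluated in the Appendix.

\section{Hidden bottomonium decays}
\label{sec:formula}

We work in the meson loop model, defined by three assumptions.
\begin{enumerate}
\item[(i)] The light meson is emitted by one of the two bottom mesons, which then merge into the bottomonium. Contact terms are included only where current conservation requires them.
\item[(ii)] The initial state couples to the meson pair through a local $S$-wave vertex.
\item[(iii)] The bottomonium vertex respects heavy quark spin symmetry. Its form factor is real and does not depend on which light meson is emitted.
\end{enumerate}
This is the mechanism used for the $X_b$ in Ref.~\cite{LiZhou}, with a general form factor. We apply it to the $Z_b^{(\prime)}$ as well.

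Let $\mu$ be the $B\bar B^*$ reduced mass, $m=2\mu$, and $\Delta$ the distance of the final bottomonium below the $B\bar B^*$ threshold. During the transition the separation of the mesons is of order $(m\Delta)^{-1/2}$ and their velocity is of order $(\Delta/m)^{1/2}$. We keep the leading term of each amplitude for large $m$. Parity allows only even additional powers of these two quantities, so the relative corrections are of order $\Delta/m\lesssim0.2$.

In terms of the total spins of the heavy ($H$) and light ($L$) pairs, the initial states are~\cite{Voloshin,Bondar}
\begin{equation}
|X_b\rangle=|1_H\otimes1_L\rangle_{I=0},\qquad
|Z_b^{(\prime)}\rangle=\frac1{\sqrt2}\big(|0_H\otimes1_L\rangle\mp|1_H\otimes0_L\rangle\big)_{I=1}.
\label{eq:spin}
\end{equation}
By (ii), their spatial wave function is
\begin{equation}
\psi(r)=N\frac{e^{-\gamma r}}{\sqrt{4\pi}\,r}.
\label{eq:psi}
\end{equation}
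For a purely molecular $X_b$ with binding energy $E_{X_b}$, one has $\gamma=\sqrt{mE_{X_b}}$ and $|N|^2=2\gamma$. For a $Z_b^{(\prime)}$ produced at an energy $E$ above its threshold, $\gamma=-ik$ with $k=\sqrt{mE}$.

Let $\bm\sigma_1$ and $\bm\sigma_2$ act on the spins of the light quark and antiquark. From the singlet $|0\rangle$ we form the Cartesian triplet $|j\rangle=\sigma_1^j|0\rangle=-\sigma_2^j|0\rangle$. Between triplet states both $\bm\sigma_i$ equal the total light spin $\bm S$, which acts on a polarization vector as $(\bm c\cdot\bm S)\,\bm e=i\,\bm c\times\bm e$. By (iii), the isoscalar two-meson components of the final bottomonia are, apart from the heavy spin,
\begin{equation}
\Psi_{1S}=\frac{u_S(r)}{\sqrt{4\pi}\,r}\,\hat r^j|j\rangle,\qquad
\Psi^j_{1P}=\frac{u_P(r)}{\sqrt{4\pi}\,r}\,|j\rangle+(D\ \text{wave}).
\label{eq:final}
\end{equation}
The index of $\Psi^j_{1P}$ is the orbital polarization of the $b\bar b$ pair, and $u_P$ is common to the $h_b(1P)$ and $\chi_{bJ}(1P)$. The couplings and form factors of the bottomonia are contained in $u_S$ and $u_P$. The triangle diagrams are matrix elements of the emission operator between Eqs.~(\ref{eq:psi}) and (\ref{eq:final}), as shown in the Appendix.

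To first order in the meson velocities $\bm v_{1,2}=\pm\bm p/m$, the heavy meson Lagrangians~\cite{Casalbuoni,LiZhou} give the emission operator
\begin{equation}
H=\sum_{i=1,2}\Big\{-\frac{g}{2F}\,\bm\sigma_i\cdot(\bm\nabla+\bm v_i\partial_t)\phi
+g_i\big[\omega^0-\bm v_i\cdot\bm\omega-\kappa\,\bm\sigma_i\cdot(\bm{\mathcal B}-\bm v_i\times\bm{\mathcal E})\big]\Big\},
\label{eq:H}
\end{equation}
with the fields taken at $\bm r_{1,2}=\pm\bm r/2$. The velocity terms arise from writing each static coupling in the rest frame of the emitting meson. Here $\bm{\mathcal E}$ and $\bm{\mathcal B}$ are the electric and magnetic parts of the $\omega$ field strength, and
\begin{equation}
g_1=-g_2=g_\omega=\frac{\beta g_V}{2},\qquad \kappa=\frac{2\lambda}{\beta},\qquad \phi=\tau_3\pi^0+c_\eta\,\eta .
\end{equation}
The parameters $\beta$, $\lambda$ and $g_V$ are those of Ref.~\cite{LiZhou}, $\tau_3=\pm1$ for $u\bar u$ and $d\bar d$, and $c_\eta$ is the $(u\bar u+d\bar d)/\sqrt2$ amplitude of the $\eta$. By isospin symmetry it suffices to treat the neutral $Z_b^{(\prime)}$. Vector dominance identifies $\kappa$ with the light quark magnetic moment per unit charge, which the $D^*\to D\gamma$ rates show to be positive~\cite{Amundson}.

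An emitted meson has the wave $e^{iq_0t-i\bm q\cdot\bm x}$. The rate for a matrix element ${\cal M}$ of $H$ is $q\,\overline{|{\cal M}|^2}/2\pi$, where the bar denotes the average over initial spins and the sum over final ones. Three radial integrals will appear:
\begin{equation}
D(\gamma)=\int_0^\infty\! dr\,u_S\,r\,e^{-\gamma r},\qquad
W(\gamma)=\int_0^\infty\! dr\,u_S\,\frac{1+\gamma r}{r}\,e^{-\gamma r},\qquad
O(\gamma)=\int_0^\infty\! dr\,u_P\,e^{-\gamma r}.
\label{eq:DWO}
\end{equation}
The second comes from the radial derivative of $\psi$. We also write $V=4\kappa W/m$.

Consider first $X_b\to\Upsilon(1S)\omega$. The $\omega$ couples to the conserved light quark number. Since the $\Upsilon$ vertex depends on the meson momenta, current conservation requires a contact term, which is not among the amplitudes of Ref.~\cite{LiZhou}. We include it by Siegert's method~\cite{Siegert}. The gauge transformation generated by $\bm x\cdot\bm\omega(0,t)$ removes the uniform part of $\bm\omega$ from both the kinetic term and the vertex, and leaves $-g_\omega\,\bm r\cdot\bm{\mathcal E}$. Between light triplets, Eq.~(\ref{eq:H}) then becomes
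\begin{equation}
H_\omega=-g_\omega\Big[\bm r\cdot\bm{\mathcal E}+\kappa\,(\bm r\cdot\bm\nabla)\,\bm S\cdot\bm{\mathcal B}-\frac{2\kappa}{m}\,\bm S\cdot(\bm p\times\bm{\mathcal E})\Big].
\end{equation}
Let $\bm e$ be the initial light polarization and $\bm{\mathcal E}_T$ the part of $\bm{\mathcal E}$ transverse to $\bm q$. We use $\bm{\mathcal B}=\bm q\times\bm{\mathcal E}/q_0$ and the angular average $\langle\hat r^i\hat r^j\rangle=\delta^{ij}/3$. Apart from the factor $N$, the three terms in the bracket give
\begin{align}
D\,\big\langle(\hat{\bm r}\cdot\bm e)(\hat{\bm r}\cdot\bm{\mathcal E})\big\rangle&=\tfrac13D\,\bm e\cdot\bm{\mathcal E},\nonumber\\
\frac{\kappa D}{q_0}\big\langle(\bm q\cdot\hat{\bm r})\,\hat{\bm r}\cdot[(\bm q\times\bm{\mathcal E})\times\bm e]\big\rangle&=-\tfrac13xD\,\bm e\cdot\bm{\mathcal E}_T,\qquad x\equiv\frac{\kappa q^2}{q_0},\\
\frac{2\kappa W}{m}\big\langle\hat{\bm r}\cdot[(\hat{\bm r}\times\bm{\mathcal E})\times\bm e]\big\rangle&=-\tfrac13V\,\bm e\cdot\bm{\mathcal E}.\nonumber
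\end{align}
One has $|\bm{\mathcal E}|=q_0$ for the two transverse polarizations and $|\bm{\mathcal E}|=m_\omega$ for the longitudinal one. The heavy spin is a spectator, and averaging over $\bm e$ yields
\begin{equation}
\Gamma(X_b\to\Upsilon\omega)=2\gamma\,\frac{g_\omega^2\,q}{54\pi}\,Q,\qquad
Q=2q_0^2A_T^2+m_\omega^2A_L^2,\qquad A_T=(1-x)D-V,\quad A_L=D-V.
\label{eq:omega}
\end{equation}

The decay $Z_b^{(\prime)}\to\Upsilon(1S)\pi$ starts from the light singlet. On this state the pion term of Eq.~(\ref{eq:H}) equals $(g/2F)\,\bm\sigma_1\cdot[\bm q(\bm q\cdot\bm r)-2iq_0\bm p/m]$. Its matrix element is $N(g/2F)A(\gamma)$, where
\begin{equation}
A=\frac{q_\pi^2}{3}D+\frac{2E_\pi}{m}W\equiv aD+a'V,\qquad a=\frac{q_\pi^2}{3},\quad a'=\frac{E_\pi}{2\kappa},
\label{eq:A}
\end{equation}
and $q_\pi$, $E_\pi$ are the pion momentum and energy. The same two integrals thus govern $\omega$ and pion emission.

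The decays to the $1P$ states connect two light triplets, and the operator is $i(g/F)\,\bm S\cdot\bm q$ for the pion and $c_\eta$ times this for the $\eta$. It does not reach the $D$ wave in Eq.~(\ref{eq:final}). The spin sum gives $\overline{(\bm S\cdot\bm q)^2}=2q^2/3$.

For the $X_b$, the total strength $\bm S^2=2$ is shared among the three $\chi_{bJ}$. Within $J=1$ the projection theorem gives $\bm S=\bm J/2$, hence a strength $1/2$. Acting on $J=0$, the operator leads only to $J=1$, so each of the three initial polarizations has strength $2/3$ into $J=0$. The remainder goes to $J=2$. The fractions are therefore $w_J=(\frac13,\frac14,\frac5{12})$ for $J=0,1,2$, as in Ref.~\cite{Dubynskiy}, and
\begin{equation}
\Gamma(X_b\to\chi_{bJ}\eta)=2\gamma\,\frac{g^2c_\eta^2}{3\pi F^2}\,w_J\,q_J^3\,O(\gamma)^2,
\label{eq:eta}
\end{equation}
with $q_J$ the momentum of the $\eta$.

We now turn to the normalization. Write the rate of either $Z_b$ into a hidden bottom channel $f$ as $|N|^2K_f$. Including the probability $1/2$ from Eq.~(\ref{eq:spin}), we have
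\begin{equation}
K_{\Upsilon\pi}=\frac{g^2q_\pi}{16\pi F^2}A(0)^2,\qquad K_{h_b\pi}=\frac{g^2q_h^3}{6\pi F^2}O(0)^2,
\label{eq:K}
\end{equation}
where $q_h$ is the pion momentum in $h_b\pi$. We have set $\gamma=0$, since the term linear in $k$ is imaginary and changes the moduli only at order $E/\Delta$.

The same wave, Eq.~(\ref{eq:psi}), carries an outgoing flux $|N|^2k/\mu$ of bottom meson pairs. At each $E>0$ the ratio of the open bottom yield to the yield in channel $f$ is therefore $k/(\mu K_f)$. The factor $N$ cancels, and with it the production amplitude, the propagator and the coupling of the $Z_b^{(\prime)}$. Integrating over $E$ gives
\begin{equation}
\mu K_f=\bar k\,\frac{{\rm Br}(f)}{{\rm Br}(B^{(*)}\bar B^*)},
\label{eq:flux}
\end{equation}
where $\bar k$ is the average of $k\,\theta(E)$ over the hidden bottom line shape. We combine the two resonances in the measured constants
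\begin{equation}
C_S=\sum_{Z_b,Z_b'}\bar k\,\frac{{\rm Br}(\Upsilon(1S)\pi)}{{\rm Br}(B^{(*)}\bar B^*)},\qquad
C_P=\sum_{Z_b,Z_b'}\frac{\bar k}{q_h^3}\,\frac{{\rm Br}(h_b(1P)\pi)}{{\rm Br}(B^{(*)}\bar B^*)}.
\label{eq:C}
\end{equation}
By Eq.~(\ref{eq:K}), $C_S=\mu g^2q_\pi A(0)^2/(8\pi F^2)$ and $C_P=\mu g^2O(0)^2/(3\pi F^2)$. These sums are unchanged if the two spin states in Eq.~(\ref{eq:spin}) mix with an angle other than $45^\circ$. Substitution in Eqs.~(\ref{eq:omega}) and (\ref{eq:eta}) gives our main relations,
\begin{align}
\Gamma(X_b\to\Upsilon(1S)\omega)&=\frac{2\gamma}{\mu}\,C_S\,R, & R&=n\,\frac{Q(\gamma)}{A(0)^2},\qquad n=\frac{4F^2g_\omega^2\,q}{27g^2q_\pi},
\label{eq:main1}\\
\Gamma(X_b\to\chi_{bJ}(1P)\eta)&=\frac{2\gamma}{\mu}\,C_P\,c_\eta^2\,w_J\,q_J^3\,\rho^2, & \rho&=\frac{O(\gamma)}{O(0)}.
\label{eq:main2}
\end{align}
The normalizations of $u_S$ and $u_P$ have dropped out. Only their shapes remain, in $R$ and $\rho$.

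The dependence on the shapes can be bounded. Let $\zeta=A(\gamma)/A(0)$ and $t=(a+a')/x$. Solving Eq.~(\ref{eq:omega}) for $D$ and $V$ gives $A=(t-a')A_L-tA_T$. The Cauchy--Schwarz inequality then implies, for every $u_S$,
\begin{equation}
R\ \ge\ n\,\zeta^2\left[\frac{(t-a')^2}{m_\omega^2}+\frac{t^2}{2q_0^2}\right]^{-1}.
\label{eq:lower}
\end{equation}
Suppose further that $u_S$ and $u_P$ have no nodes, as is the case for the dipole form factor with any cutoff, and choose them nonnegative. Then $D,V\ge0$. The inequalities $e^{-\gamma r}\le(1+\gamma r)e^{-\gamma r}\le1$, together with Jensen's inequality, give
\begin{equation}
e^{-\gamma\bar r_S}\le\zeta\le1,\qquad e^{-\gamma\bar r_P}\le\rho\le1,
\label{eq:jensen}
\end{equation}
where $\bar r_S$ and $\bar r_P$ are the mean radii of the integrands of $A(0)$ and $O(0)$. Moreover, $Q$ is a convex quadratic form in $(D,V)$. Its maximum on the segment $aD+a'V=1$, $D,V\ge0$, lies at an end point. With $\zeta\le1$ it follows that
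\begin{equation}
R\ \le\ n\,\max\left\{\frac{2q_0^2(1-x)^2+m_\omega^2}{a^2},\ \frac{2q_0^2+m_\omega^2}{a'^2}\right\}.
\label{eq:upper}
\end{equation}
For our parameters the second entry is the larger. The dipole form factor approaches it as $\alpha\to\infty$, so the bound is sharp.

Equation~(\ref{eq:jensen}) also shows that $\rho\to1$ for weak binding, where Eq.~(\ref{eq:main2}) becomes independent of the form factor. In this limit assumption (i) can be relaxed for the $\eta$ modes. The only rotational invariant linear in $\bm q$ and in the initial and final polarizations $\bm e$, $\bm e'$ is $\bm q\cdot(\bm e\times\bm e'^*)$. A spin symmetric contact term with the flavor structure of $\phi$ therefore only shifts $O(0)$, and is already contained in $C_P$.

\section{Numerical Results}
\label{sec:results}

We take the $B\bar B^*$ and $B^*\bar B^*$ thresholds at $10604.3$ and $10649.4$ MeV, and $\mu=2651$ MeV. The other masses are~\cite{PDG}, in MeV, $m_\Upsilon=9460.4$, $m_{h_b}=9899.3$, $m_{\chi_{bJ}}=(9859.4,\,9892.8,\,9912.2)$, $m_\omega=782.7$, $m_\eta=547.9$ and $m_\pi=139.6$. Momenta are obtained from exact two-body kinematics.

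As in Ref.~\cite{LiZhou}, we use $\beta=0.9$ and $\lambda=0.56\ {\rm GeV}^{-1}$. With $g_V=5.8$, this gives $g_\omega=2.61$ and $\kappa=1.244\ {\rm GeV}^{-1}$. We take $g=0.54$ and $F=92$ MeV as in Ref.~\cite{Jia}, and $c_\eta^2=\cos^2 39.3^\circ=0.60$~\cite{FKS}. At the $B\bar B^*$ threshold $q_\pi=1.074$ GeV, so that $a=0.385\ {\rm GeV}^2$ and $a'=0.435\ {\rm GeV}^2$. The change of $q_\pi$ between the two resonances is of higher order in $1/m$.

\begin{table}[htb]
\caption{Input for Eq.~(\ref{eq:C}). The branching fractions (in percent) are from Table III of the arXiv version of Ref.~\cite{BelleBr}, and $\bar k$ is from Eq.~(\ref{eq:kbar}).}
\label{tab:input}
\begin{tabular}{lccccc}
\hline
 & $\Upsilon(1S)\pi$ & $h_b(1P)\pi$ & $B^{(*)}\bar B^*$ & $\bar k$ (MeV) & $q_h$ (MeV)\\ \hline
$Z_b$ & \ $0.60\pm0.17\pm0.07$\ \ & \ $4.26\pm1.28\pm1.10$\ \ & \ $82.6\pm2.9\pm2.3$\ \ & 126 & 671\\
$Z_b'$ & $0.17\pm0.06\pm0.02$ & $9.23\pm2.88\pm2.28$ & $70.6\pm4.9\pm4.4$ & 112 & 714\\ \hline
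\end{tabular}
\end{table}

The data in Table~\ref{tab:input} give
\begin{equation}
C_S=(0.92+0.27)\ {\rm MeV}=1.19\pm0.31\ {\rm MeV},\qquad
C_P=(0.022+0.040)\ {\rm GeV}^{-2}=0.062\pm0.021\ {\rm GeV}^{-2}.
\end{equation}
The errors are those of the hidden bottom fractions, with the systematic parts treated as correlated. Exact spin symmetry would make the two terms of each sum equal. They differ by about $2\sigma$ in $C_S$ and $1\sigma$ in $C_P$. The differences have opposite signs, as they would for a change of the mixing angle.

To compare with Ref.~\cite{LiZhou}, we use its form factor $[(\Lambda^2-m_2^2)/(\Lambda^2-q_2^2)]^2$. Here $m_2$ and $q_2$ are the mass and momentum of the exchanged meson, $\Lambda=m_2+\alpha\Lambda_{\rm QCD}$, and $\Lambda_{\rm QCD}=220$ MeV. Let $b^2=m\Delta$ and $s^2=m(\Delta+\alpha\Lambda_{\rm QCD})$, with $\Delta=1.144$ GeV for the $1S$ state and $0.705$ GeV for the $1P$ states. Up to constant factors that cancel in $R$ and $\rho$, the Appendix gives
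\begin{equation}
D=\frac{2[s(2b+\gamma)+b(b+2\gamma)]}{(b+\gamma)^2(s+\gamma)^3},\qquad
W=\frac{s(b+\gamma)+2b\gamma}{(b+\gamma)(s+\gamma)^2},\qquad
O=\frac{2s+b+\gamma}{(b+\gamma)(s+\gamma)^2}.
\label{eq:dipole}
\end{equation}
Tables~\ref{tab:omega} and \ref{tab:eta} follow by substitution. As an example, take $E_{X_b}=10$ MeV and $\alpha=2.5$. In GeV units, $\gamma=0.230$, $q=0.776$, $q_0=1.102$, $x=0.680$, $D=0.186$, $V=0.308$ and $A(0)=0.234$. Hence $Q=0.159$, $R=0.061$ and $\Gamma(\Upsilon\omega)=12.6$ keV. For the $\eta$ modes, $q_J=(0.473,\,0.423,\,0.393)$ and $\rho^2=0.605$, and the summed width is $309$ keV.

\begin{table}[htb]
\caption{Width of $X_b\to\Upsilon(1S)\omega$ in keV. The last column is also the upper bound of Eq.~(\ref{eq:upper}). The digits are kept to show the dependence on $\alpha$; other uncertainties are discussed in the text.}
\label{tab:omega}
\begin{tabular}{c|c|ccccc}
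\hline
$E_{X_b}$ (MeV) & Ref.~\cite{LiZhou}, $\alpha=2$--$3$ & $\alpha\to0$ & $\alpha=2$ & $\alpha=2.5$ & $\alpha=3$ & $\alpha\to\infty$\\ \hline
1 & 4.0--15.5 & 2.5 & 3.5 & 3.8 & 4.0 & 23\\
5 & 8.4--32.5 & 5.9 & 8.3 & 8.8 & 9.4 & 50\\
10 & 11.2--43.6 & 8.5 & 11.9 & 12.6 & 13.4 & 70\\
25 & 15.1--61.1 & 13.2 & 18.2 & 19.4 & 20.5 & 106\\
50 & 18.6--74.0 & 17.0 & 23.4 & 24.8 & 26.2 & 139\\
100 & 20.0--80.2 & 18.8 & 26.0 & 27.6 & 29.2 & 166\\ \hline
\end{tabular}
\end{table}

In Table~\ref{tab:omega}, the width changes by $12$--$14\%$ between $\alpha=2$ and $3$. For binding energies up to $25$ MeV, the $Z_b$ data select the lower end of the range in Ref.~\cite{LiZhou}. The width increases with $\alpha$, as proved in the Appendix, so the two limiting columns enclose the results for all cutoffs. For an arbitrary nodeless $u_S$, Eqs.~(\ref{eq:lower}) and (\ref{eq:upper}) give
\begin{equation}
2.8\,\zeta^2\ {\rm keV}\ \le\ \Gamma(X_b\to\Upsilon(1S)\omega)\ \le\ 70\ {\rm keV}\qquad(E_{X_b}=10\ {\rm MeV})
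\end{equation}
at the central values of the inputs.

\begin{table}[htb]
\caption{Widths of $X_b\to\chi_{bJ}(1P)\eta$ in keV for $\alpha=2.5$, and the ratio of their sum to the $\Upsilon(1S)\omega$ width. The last column gives the range of the sum over all cutoffs.}
\label{tab:eta}
\begin{tabular}{c|cccc|c|c}
\hline
$E_{X_b}$ (MeV) & $\chi_{b0}\eta$ & $\chi_{b1}\eta$ & $\chi_{b2}\eta$ & Sum & Sum$/\Gamma(\Upsilon\omega)$ & Sum, $0<\alpha<\infty$\\ \hline
1 & 66 & 36 & 49 & 150 & 40 & 146--165\\
5 & 117 & 63 & 85 & 265 & 30 & 248--324\\
10 & 137 & 74 & 98 & 309 & 24 & 281--408\\
25 & 143 & 75 & 98 & 316 & 16 & 275--485\\
50 & 117 & 58 & 71 & 246 & 10 & 204--442\\
100 & 58 & 22 & 21 & 101 & 3.6 & 79--224\\ \hline
\end{tabular}
\end{table}

Table~\ref{tab:eta} shows that the $\eta$ modes are much larger. The reason can be read from the data: the $Z_b$ and $Z_b'$ decay to $h_b(1P)\pi$ about $7$ and $50$ times more often than to $\Upsilon(1S)\pi$. Heavy quark spin symmetry carries this preference for the $1P$ states over to the $X_b$, and the $\eta$ lets an isoscalar reach them in a two-body decay.

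This ordering does not depend on the cutoff. Even if $\alpha$ is chosen separately for the two vertices, the smallest $\chi_{bJ}\eta$ sum exceeds the upper bound on $\Upsilon(1S)\omega$ by factors of $6.4$, $4.9$, $4.0$ and $2.6$ at $E_{X_b}=1$, $5$, $10$ and $25$ MeV. The dipole shape is not essential either. At $10$ MeV, any nodeless $u_P$ with $\bar r_P\le0.5$ fm gives a sum between $0.16$ and $0.51$ MeV by Eq.~(\ref{eq:jensen}).

The branching fraction of $\Upsilon(1S)\omega$ can now be limited without assuming a total width. For $\alpha=2.5$ and $E_{X_b}=1$--$25$ MeV,
\begin{equation}
{\rm Br}(X_b\to\Upsilon(1S)\omega)\le\frac{\Gamma(\Upsilon\omega)}{\Gamma(\Upsilon\omega)+\sum_J\Gamma(\chi_{bJ}\eta)}=(2.5\text{--}5.8)\%.
\end{equation}
For $E_{X_b}=5$--$25$ MeV we may add the published widths of $52$--$60$ keV for $\chi_{bJ}\pi\pi$~\cite{Jia} and a few keV for the radiative modes~\cite{LiWang}. The sum is then $0.33$--$0.40$ MeV, of which $\chi_{bJ}\eta$ is about $80\%$ and $\Upsilon(1S)\omega$ is $3$--$5\%$. Annihilation into light hadrons is not included, so these shares may exceed the true branching fractions. With the reference width of $1.2$ MeV used in Ref.~\cite{LiZhou}, the $\eta$ modes would still have a branching fraction above $20\%$.

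The uncertainties that remain are larger than the variation between $\alpha=2$ and $3$. We assign $30\%$ to $\bar k$, because a Breit--Wigner form is only approximate near a threshold. Together with the experimental errors, this makes the normalizations uncertain by $40$--$45\%$; the error of $\bar k$ largely cancels in ratios. A pure octet $\eta$, with $c_\eta^2=1/3$, would multiply the entries of Table~\ref{tab:eta} by $0.56$. At $10$ MeV and $\alpha=2.5$, lowering or raising $\lambda$ by $20\%$ multiplies the $\omega$ width by $0.4$ or $1.8$. An octet $\eta$ and the larger $\lambda$ together reduce the ratio of the two modes from $24$ to $7$. The corrections of order $\Delta/m$ come in addition, and may be enhanced in the $\omega$ amplitudes, where $D$ and $V$ enter with opposite signs.

Our relations and bounds are results of the loop model and do not follow from QCD alone. In particular, assumption (ii) gives the $X_b$ and $Z_b^{(\prime)}$ the same wave function at short distance for the same asymptotic normalization. Forces of finite range violate this by an amount we have not calculated; see Ref.~\cite{GHN} for a discussion of such sensitivity. A common rescaling of the $X_b$ wave function at short distance would cancel in the ratio of the two modes. We have also omitted $D$-wave, $B_s\bar B_s^*$ and compact $b\bar b$ components of the $X_b$. The local approximation becomes worse with deeper binding, and the rows for $50$ and $100$ MeV are given mainly for comparison with Ref.~\cite{LiZhou}.

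The size of $C_P$ can be compared with a rough independent estimate. The data correspond to $|O(0)|=0.08\ {\rm GeV}^{-1/2}$. Reference~\cite{Zhang} extracts from lattice string breaking a constant transition potential $g_0=57$ MeV between $P$-wave bottomonium and the $S$-wave meson pair. If $\chi(r)$ is the normalized reduced $b\bar b$ wave function, then $(-d^2/dr^2+b^2)u_P=-mg_0\chi$. Multiplying by $1-e^{-br}$ and integrating gives
\begin{equation}
|O(0)|=\frac{g_0}{\Delta}\int_0^\infty dr\,\chi(r)\,(1-e^{-br})\simeq0.13\ {\rm GeV}^{-1/2}
\end{equation}
for an oscillator wave function of rms radius $0.39$ fm. The loop is thus strong enough to account for $Z_b^{(\prime)}\to h_b(1P)\pi$. We do not use this estimate as an input, since it extrapolates $g_0$ far below the string breaking distance. For the smaller $\Upsilon(1S)$, the same extrapolation overshoots the data by a larger factor.

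For a search, the secondary branching fractions reduce the advantage of the $\eta$ modes. The fractions for $\chi_{bJ}\to\Upsilon(1S)\gamma$ are $1.9\%$, $35\%$ and $18\%$~\cite{PDG}, so the cascade $X_b\to\Upsilon(1S)\gamma\eta$ has a width of $46$ keV at $E_{X_b}=10$ MeV. Requiring $\eta\to\gamma\gamma$ or $\pi^+\pi^-\pi^0$ leaves $29$ keV, compared with $11$ keV for $\Upsilon(1S)\omega$ with $\omega\to\pi^+\pi^-\pi^0$. Detection efficiencies are not included.

These modes may also test the identification of the state at $10513$ MeV with the $X_b$~\cite{Zhang}. Extrapolated to that mass, Eq.~(\ref{eq:main2}) suggests a $\chi_{bJ}\eta$ width of the order of $0.1$ MeV times the molecular probability. For comparison, the $\Upsilon(nS)\gamma$ widths of a conventional $\chi_{b1}(3P)$ add up to $17$ keV~\cite{Karliner}.

\section{Summary}
\label{sec:summary}

In this work, we have related the decays $X_b\to\Upsilon(1S)\omega$ and $\chi_{bJ}(1P)\eta$ to the measured decays of the $Z_b$ and $Z_b'$, within the meson loop model at leading order in $1/m$. The relations contain neither the bottomonium couplings nor the normalization of the form factor. For binding energies of $1$--$25$ MeV and a dipole form factor, the $\Upsilon(1S)\omega$ width is $4$--$19$ keV. Its variation over the usual cutoff interval falls from a factor of four to less than $15\%$, and it obeys a sharp upper bound for every nodeless $u_S$. The $\chi_{bJ}(1P)\eta$ modes have a summed width of $0.15$--$0.32$ MeV and are the largest of the calculated decays, which limits the $\Upsilon(1S)\omega$ fraction to a few percent. A search for $X_b\to\chi_{b1,2}(1P)\eta\to\Upsilon(1S)\gamma\eta$ at Belle II and the LHC would test this pattern.

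\appendix

\section{The loop and line shape integrals}

In the triangle diagram, let $(l^0,\bm l)$ be the nonrelativistic energy and momentum of the meson that does not emit. The three denominators are
\begin{equation}
l^0-\frac{\bm l^2}{2m}+i0,\qquad -E_{X_b}-l^0-\frac{\bm l^2}{2m}+i0,\qquad -E_{X_b}-q_0-l^0-\frac{(\bm l+\bm q)^2}{2m}+i0 .
\end{equation}
The pole of the form factor lies in the same half plane as those of the last two, so we close the contour on the first. Energy conservation gives $\Delta=E_{X_b}+q_0+q^2/4m$ to the required order. The remaining propagators then become $-m/(\bm l^2+\gamma^2)$ and $-m/(\bm p^2+b^2)$, with $\bm p=\bm l+\bm q/2$. The first is proportional to the Fourier transform of Eq.~(\ref{eq:psi}). The second, multiplied by the bottomonium vertex, is the Fourier transform of Eq.~(\ref{eq:final}). The integral over $\bm l$ is therefore the matrix element used in Sec.~\ref{sec:formula}.

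At the pole, $q_2^2-m_2^2=-2(\bm p^2+b^2)$ and $\Lambda^2-m_2^2=2m\alpha\Lambda_{\rm QCD}$ to leading order. The dipole form factor becomes $[(s^2-b^2)/(\bm p^2+s^2)]^2$, and
\begin{equation}
\frac{(s^2-b^2)^2}{(\bm p^2+b^2)(\bm p^2+s^2)^2}=4\int_b^s d\nu\,\frac{\nu\,(\nu^2-b^2)}{(\bm p^2+\nu^2)^3}.
\end{equation}
The Fourier transform of $(\bm p^2+\nu^2)^{-3}$ is $(1+\nu r)e^{-\nu r}/(32\pi\nu^3)$, and the $\Upsilon$ vertex adds one gradient. Hence
\begin{equation}
u_S\propto\int_b^sd\nu\,(\nu^2-b^2)\,r^2e^{-\nu r},\qquad
u_P\propto\int_b^sd\nu\,\frac{\nu^2-b^2}{\nu^2}\,r(1+\nu r)e^{-\nu r}.
\end{equation}
Neither function has a node. Inserting them in Eq.~(\ref{eq:DWO}), we find
\begin{equation}
(D,\,W)\propto\int_b^sd\nu\,(\nu^2-b^2)\left(\frac{6}{(\nu+\gamma)^4},\ \frac{\nu+3\gamma}{(\nu+\gamma)^3}\right),\qquad
O\propto\int_b^sd\nu\,\frac{\nu^2-b^2}{\nu^2}\,\frac{3\nu+\gamma}{(\nu+\gamma)^3}.
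\label{eq:nu}
\end{equation}
These elementary integrals give Eq.~(\ref{eq:dipole}), where we have dropped a common factor $(s-b)^2$ from $D$ and $W$, and a factor $(s-b)^2/s$ from $O$.

Both widths increase with $s$, and hence with $\alpha$. For the $\eta$ modes this follows from
\begin{equation}
\frac{\partial\ln\rho}{\partial s}=2\gamma\left[\frac1{s(s+\gamma)}-\frac1{(2s+b)(2s+b+\gamma)}\right]>0 .
\end{equation}
For the $\omega$ mode, set $\xi=V/D$ and write
\begin{equation}
R=n\,\zeta^2\left[2q_0^2\Big(\frac{\xi-1+x}{a+a'\xi}\Big)^2+m_\omega^2\Big(\frac{\xi-1}{a+a'\xi}\Big)^2\right].
\label{eq:Rxi}
\end{equation}
Since $0<x<1$, the bracket increases with $\xi$ for $\xi\ge1$. A ratio of two integrals of positive functions increases with their upper limit if the ratio of the integrands is increasing. For $\xi$, the ratio of the integrands in Eq.~(\ref{eq:nu}) is $2\kappa(\nu+\gamma)(\nu+3\gamma)/3m$. It increases with $\nu$, and at $\nu=b$ it is at least $1.06$ for $E_{X_b}\ge1$ MeV.

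For $\zeta$, the ratio of the integrands is a weighted mean of $y^4$ and $y^2(3-2y)$, with $y=\nu/(\nu+\gamma)$. Both functions increase with $\nu$. The second is the larger, and its relative weight grows as $\nu^2$. Thus $\xi$, $\zeta$ and $R$ all increase with $s$. As $s\to\infty$, Eq.~(\ref{eq:dipole}) gives $\xi\to\infty$ and $\zeta\to1$, and Eq.~(\ref{eq:Rxi}) tends to the second entry of Eq.~(\ref{eq:upper}).

Finally, we evaluate $\bar k$. We represent the hidden bottom line shape by $\sqrt{E_m-E}/|E-z|^2$ for $E<E_m$, where $z=E_0+i\Gamma_Z/2$ contains the Breit--Wigner mass, measured from threshold, and width. The square root approximates the phase space of the recoil pion in $e^+e^-\to Z_b^{(\prime)}\pi$ at $10866$ MeV. The Poisson formula for the upper half plane, applied to $\sqrt{z(E_m-z)}+iz$ and to $\sqrt{E_m-z}$, gives
\begin{equation}
\bar k=\sqrt m\ \frac{{\rm Re}\sqrt{z(E_m-z)}-\Gamma_Z/2}{{\rm Re}\sqrt{E_m-z}}.
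\label{eq:kbar}
\end{equation}
The parameters of Ref.~\cite{BelleZb} are $z=(2.9+9.2i)$ MeV for the $Z_b$ and $z=(2.8+5.75i)$ MeV for the $Z_b'$, with $E_m=122.1$ and $77.0$ MeV, respectively. Using $m=m_{B^*}$ for the $Z_b'$, we obtain $\bar k=126$ and $112$ MeV.

\end{document}
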